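\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\ld}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}

\title[Sharp Harnack inequalities for reaction--diffusion equations]{Sharp differential Harnack inequalities and rigidity of travelling fronts for reaction--diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Li--Yau inequality, Fisher--KPP equation, FitzHugh--Nagumo equation, travelling front, logarithmic delay}

\begin{document}

\begin{abstract}
We prove sharp differential Harnack inequalities for
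\[ \partial_tu-\Delta u=f(u),\qquad 0<u<1, \]
on a complete $n$-manifold with nonnegative Ricci curvature. For concave Fisher--KPP reactions, we find a Li--Yau quantity that vanishes on the minimal front and is bounded by $\frac{n+2}{2t}+O(t^{-2})$ on every solution. The constant $\frac{n+2}{2}$ is optimal: it is the coefficient of the Bramson--G\"artner delay. For bistable, ignition and general monostable reactions, we prove a two-sided inequality that is also saturated by the front. In both cases, if an ancient solution attains equality at one point, then the manifold splits and the solution is a planar front. For scalar equations, this answers questions of Cao, Fluck and Teng.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a complete connected Riemannian manifold of dimension $n\ge1$ with
\begin{equation}\label{ric}
\mathrm{Ric}\ge-(n-1)\kappa g,\qquad \kappa\ge0.
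\end{equation}
We consider classical solutions of
\begin{equation}\label{main}
\partial_tu-\Delta u=f(u),\qquad 0<u<1,
\end{equation}
where $f\in C^1([0,1])\cap C^2((0,1))$ and $f(0)=f(1)=0$. A \emph{front} of speed $c$ is a solution $\phi(z)$ of
\[
\ddot\phi-c\dot\phi+f(\phi)=0,\qquad \dot\phi>0,\qquad \phi(-\infty)=0,\quad \phi(+\infty)=1.
\]
Its slope function $\Phi$, defined by $\dot\phi=\Phi(\phi)$, satisfies
\begin{equation}\label{slope}
\Phi'=c-\frac f\Phi\quad\text{and}\quad\Phi>0\quad\text{on }(0,1),\qquad \Phi(0)=\Phi(1)=0.
\end{equation}
We call $u$ a \emph{planar front with profile $\phi$} if $M$ is isometric to a product $\R\times M'$ on which $u(s,y,t)=\phi(s+ct)$. We look for differential Harnack inequalities whose equality cases are exactly these solutions.

We begin with earlier work. When $\kappa=0$, Li and Yau \cite{LY} showed that positive solutions of the heat equation obey
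\[
\frac{|\n u|^2}{u^2}-\frac{u_t}u\le\frac n{2t},
\]
with equality for the Euclidean heat kernel. Hamilton's inequalities for geometric flows \cite{H1,H2} are sharp in the same sense, being identities on solitons. For \eqref{main}, fronts play the role of solitons.

For Fisher's equation, $f(u)=u(1-u)$, fronts exist precisely for $c\ge2$ \cite{KPP,AW}. Cao, Liu, Pendleton and Ward \cite{CLPW} proved differential Harnack inequalities for this equation and deduced lower bounds for the speed of travelling waves. As they note, their bound misses the true value already for $n=1$. Further estimates are due to Geng and Hou \cite{GH} and to Lu \cite{Lu}. The starting point of these works is a Li--Yau quantity of the form
\begin{equation}\label{old}
\ld\frac{|\n u|^2}{u^2}-\frac{u_t}u+\delta_1+\delta_2u.
\end{equation}
No choice of the constants makes \eqref{old} vanish on the minimal front; see Remark~\ref{r:old}.

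Song and Wu \cite{SW} recently treated $\partial_tv-\Delta v=a(x,t)v^p$ by tuning two parameters in the Li--Yau quantity, extending work of J.~Li \cite{JL}. Fisher's equation takes this form for $v=e^{-t}u$, with $a=-e^t$ and $p=2$. The resulting estimate contains a constant error coming from $\partial_ta/a$, even for ancient solutions.

For the FitzHugh--Nagumo equation, whose reaction we write as
\begin{equation}\label{fhn}
f(u)=u(1-u)(u-a),\qquad 0<a<1,
\end{equation}
Cao, Fluck and Teng \cite{CFT} obtained a differential Harnack inequality. They asked whether there is a sharp estimate, whether equality characterizes travelling waves, and whether such inequalities hold for more general reaction--diffusion equations or for the full FitzHugh--Nagumo system.

\medskip

We answer these questions for the scalar problem \eqref{main}; the system is not treated here. Our first result concerns Fisher--KPP reactions, normalized so that the minimal speed is $2$.

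\begin{thm}\label{t:1}
Let $\kappa=0$ and assume
\begin{itemize}
\item[(F1)] $f$ is concave, $f'(0)=1$, and $f'$ is H\"older continuous on $[0,1]$.
\end{itemize}
Let $\Phi$ be the slope function of the front of speed $2$. Then every solution of \eqref{main} on $M\times(0,T]$ satisfies
\begin{equation}\label{sharp}
H:=\frac{\big(|\n u|-\Phi(u)\big)^2}{u^2}+\frac{2|\n u|-u_t}{u}\le\frac{n+2}{2t}+\frac{C(n,f)}{t(1+t)}.
\end{equation}
The constant $\frac{n+2}2$ is optimal. Indeed, let $M=\R^n$, let $f$ be smooth on $[0,1]$, and let $u$ start from a nonzero, continuous, compactly supported datum with values in $[0,1]$. Then
\begin{equation}\label{opt}
\limsup_{t\to\infty}\Big(t\,\sup_{\R^n}H(\cdot,t)\Big)=\frac{n+2}2.
\end{equation}
\end{thm}

\begin{rmk}
Since $\Phi(u)/u\to1$ as $u\to0$, the quantity $H$ formally reduces to $|\n\ln u|^2+1-\partial_t\ln u$. This is the Li--Yau quantity of the linearized equation, for which the sharp constant is $\frac n2$. The nonlinearity therefore costs exactly two dimensions. We do not know whether the last term of \eqref{sharp} can be dropped.
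\end{rmk}

There is also a local estimate under any lower Ricci bound.

\begin{thm}\label{t:2}
Assume \eqref{ric} and (F1), and let $\ld\in(0,1)$. Every solution of \eqref{main} on $B(o,R)\times(0,T]$ satisfies, on $B(o,R/2)\times(0,T]$,
\[
\ld\frac{\big(|\n u|-\Phi(u)\big)^2}{u^2}+\frac{2|\n u|-u_t}{u}\le C(n,f,\ld)\Big(\frac1t+\frac1R+\frac1{R^2}+\sqrt\kappa+\kappa\Big).
\]
\end{thm}

For \eqref{fhn} there are ancient solutions that decrease in time, so a sharp inequality must take another form. The next theorem covers all the classical reaction types, for which fronts are constructed in \cite{AW,FM}.

\begin{thm}\label{t:3}
Let $\kappa=0$, and let $\phi$ be a front of speed $c$ such that one of the following holds:
\begin{itemize}
\item[(F2)] $f\le0$ near $0$ and $f\ge0$ near $1$;
\item[(F3)] $f>0$ on $(0,1)$, and no front has speed less than $c$.
\end{itemize}
Then there is $\delta=\delta(n,f)>0$ such that, for each $\ep>0$, every solution of \eqref{main} on $M\times(0,T]$ satisfies
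\begin{equation}\label{two}
|\n u|^2+\delta\big(u_t-c\,\Phi(u)\big)^2\le\Phi(u)^2+\ep\qquad\text{for }t\ge T_0(n,f,\ep).
\end{equation}
For \eqref{fhn}, where $\Phi=u(1-u)/\sqrt2$ and $c=(1-2a)/\sqrt2$, the inequality holds with $\ep=Ce^{-\sigma t}$ for all $t\ge C$. Here $C,\sigma>0$ depend only on $n$ and $a$.
\end{thm}

\begin{rmk}
Without the term containing $u_t$, estimate \eqref{two} is a gradient bound of Modica type \cite{Mo,CGS,BG}. On the line it says that the front is the steepest entire solution \cite{DGM}. Sharpness in Theorem~\ref{t:3} refers to the equality case below; we do not optimize $\delta$.
\end{rmk}

For ancient solutions the error terms disappear, and equality is rigid.

\begin{cor}\label{c:1}
Let $\kappa=0$ and let $u$ solve \eqref{main} on $M\times(-\infty,T]$.
\begin{itemize}
\item[(1)] Under (F1), \quad $u_t\ge2|\n u|+u^{-1}\big(|\n u|-\Phi(u)\big)^2$.
\item[(2)] Under (F2) or (F3), \quad $|\n u|^2+\delta\big(u_t-c\,\Phi(u)\big)^2\le\Phi(u)^2$.
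\end{itemize}
In each case, equality holds at some point if and only if $u$ is a planar front with profile $\phi$.
\end{cor}

\begin{rmk}
By (1), any solution $U(s+ct,y)$ on a product $\R\times M'$ has $|c|\ge2$, with no condition at infinity. So the approach of \cite{CLPW} does yield the exact minimal speed in every dimension. In $\R^n$, entire solutions were studied by Hamel and Nadirashvili \cite{HN}, whose density conjecture was recently proved by Guo, Wang and Zhou \cite{GWZ}. The Euclidean inequality $u_t\ge2|\n u|$ can also be deduced from that theorem, which we do not use.
\end{rmk}

Integrating \eqref{sharp} gives a Harnack inequality between two arbitrary large times, with no assumption on the initial datum.

\begin{cor}\label{c:2}
Let $\kappa=0$, assume (F1), and let $\ell\in(0,1)$. There is $C=C(n,f,\ell)$ with the following property. If $u$ solves \eqref{main} on $M\times(0,T]$, $C\le s<t\le T$ and $u(x,s)\ge\ell$, then
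\[
u(y,t)\ge\ell\qquad\text{whenever}\qquad d(x,y)\le2(t-s)-\frac{n+2}2\ln\frac ts-C.
\]
\end{cor}

For fixed $s$, this radius agrees up to $O(1)$ with the Euclidean front position found by Bramson \cite{Br} and G\"artner \cite{Ga}.

\medskip

Our method develops the two-parameter tuning of Song and Wu \cite{SW}. In their argument, taking $\ld<1$ produces a term that absorbs the drift $\n\ln u$, and a special value of the second parameter cancels a term that has no sign. We keep $\ld$ in the same role, but let the second parameter be a function of $u$:
\[
G=\ld\Big(\frac{|\n u|}u-\theta(u)\Big)^2+\frac{2|\n u|-u_t}u.
\]
The terms without sign cancel when $u\theta(u)$ solves \eqref{slope} with $c=2$. The concavity of $\Phi$ then leaves one extra square, which accounts for the two extra dimensions. On the line, $|\n u|-\Phi(u)$ is the shape defect function of An, Henderson and Ryzhik \cite{AHR}. To preserve the constants, we localize by the cut-off argument of \cite{LY} in place of the Nash--Moser iteration used in \cite{SW}.

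Section~\ref{s:2} contains the pointwise computations. Section~\ref{s:3} gives the maximum principles and barriers, and Section~\ref{s:4} proves the results stated above.

\section{Pointwise differential inequalities}\label{s:2}

By Schauder theory, $\n u$ and $u_t$ are locally of class $C^{2,1}$. Functions on $(0,1)$ are also viewed as functions of $z$ through $u=\phi(z)$; a prime denotes $d/du$ and a dot denotes $d/dz$. For any front, $b=\Phi'(\phi)$ solves $\dot b=b(c-b)-f'(\phi)$ on all of $\R$. A large value of $|b|$ would cause blow-up at a finite $z$, so
\begin{equation}\label{bdd}
\sup_{(0,1)}\big(|\Phi'|+|f|/\Phi\big)<\infty.
\end{equation}

Write $\Box=\partial_t-\Delta$, $\cL=\Box-f'(u)$ and $p=|\n u|$. Where $p>0$, take an orthonormal frame with $e_1=\n u/p$. Equation \eqref{main} and the Bochner formula give
\begin{equation}\label{bochner}
\cL u_t=0,\qquad \cL p=-\frac\cN p,\qquad \cN:=\sum_{i\ge2,\,j\ge1}u_{ij}^2+\mathrm{Ric}(\n u,\n u).
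\end{equation}
Differentiating \eqref{slope} gives $\Phi'f-f'\Phi=\Phi^2\Phi''$. Hence
\begin{equation}\label{LPhi}
\cL\big(\Phi(u)\big)=\Phi''(\Phi^2-p^2).
\end{equation}

From here through Lemma~\ref{l:crit}, we assume (F1) and $c=2$. Set
\[
\theta=\frac\Phi u,\qquad \rho=1-\theta,\qquad \beta=1-\Phi'=\frac f\Phi-1,\qquad \alpha=\beta+\rho,\qquad m=\frac fu-f'\ge0.
\]

\begin{lem}\label{l:front}
The following hold.
\begin{itemize}
\item[(i)] $0<\rho\le\beta$ and $\Phi\Phi''=-\dot\beta\le0$. In particular, $0<\theta<1$ and $\theta$ is nonincreasing.
\item[(ii)] As $z\to-\infty$, $\phi$ decays exponentially and $C^{-1}\le|z|\rho\le C$.
\item[(iii)] There are $m_0>0$ and $\omega\ge1$, depending only on $f$, such that at each point of $(0,1)$,
\[
\text{either}\quad\alpha^2\le4\dot\beta,\qquad\text{or}\quad m\ge m_0\ \text{ and }\ \alpha^2\le\omega m.
\]
\end{itemize}
\end{lem}

\begin{proof}
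Put $q_0=1-f/u$ and $q=1-f'$. By concavity, $0\le q_0\le q$ and $\dot q\ge0$. The functions $y_0=e^{-z}\phi$ and $y=e^{-z}\dot\phi$ satisfy $\ddot y_0=q_0y_0$ and $\ddot y=qy$. They are positive and convex and tend to $0$ at $+\infty$. Thus $\rho=-\dot y_0/y_0$ and $\beta=-\dot y/y$ are positive, and
\begin{equation}\label{ricc}
\dot\rho=\rho^2-q_0,\qquad \dot\beta=\beta^2-q.
\end{equation}
The function $\dot\beta y^2=\dot y^2-qy^2$ has derivative $-\dot qy^2\le0$ and tends to $0$ at $+\infty$. So $\dot\beta\ge0$, which means that $\Phi$ is concave. Consequently $\Phi'\le\Phi/u$, that is, $\rho\le\beta$. This proves (i).

For $z\le0$ we have $\dot\phi/\phi=\theta\ge\theta|_{z=0}>0$. Hence $\phi$ decays exponentially, and so do $q$ and $q_0$ by the H\"older condition. From \eqref{ricc}, $\frac d{dz}\rho^{-1}\ge-1$, so $\rho\ge1/(C+|z|)$ for $z\le0$. For very negative $z$ it follows that $q_0\le\rho^2/2$, and then $\frac d{dz}\rho^{-1}\le-\frac12$. This proves (ii).

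Since $(1+\beta)(1-\rho)=1-q_0$, we have $\beta-\rho=\beta\rho-q_0$. Therefore
\begin{equation}\label{gap}
4\dot\beta-\alpha^2=(\beta\rho-q_0)(3\beta+\rho)-4q.
\end{equation}
For very negative $z$ this is at least $2\rho^3-4q>0$. If $m(u)=0$, then $f$ is linear on $[0,u]$, so $q=q_0=0$ there and \eqref{gap} is again positive. Finally, $m\to-f'(1)>0$ as $z\to+\infty$. Thus $m$ has a positive lower bound $m_0$ on the closed set $\{4\dot\beta\le\alpha^2\}$. As $\alpha$ is bounded by \eqref{bdd}, (iii) follows.
\end{proof}

For $\ld\in(0,1]$ define
\[
\zeta=\frac{p-\Phi(u)}u,\qquad G=\ld\zeta^2+\frac{2p-u_t}u,\qquad \cA=\Box-2\langle\n\ln u,\n\,\cdot\,\rangle.
\]
Then $H=G+(1-\ld)\zeta^2$ and $|\n\ln u|=\zeta+\theta\le1+|\zeta|$.

We compute at a point where $p>0$. Since $\cL u=mu$, we have $\cL(u\xi)=u(\cA\xi+m\xi)$ for every function $\xi$. In particular,
\[
\cL(u\zeta^2)=2\zeta\,\cL(u\zeta)-mu\zeta^2-2u|\n\zeta|^2.
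\]
By \eqref{bochner} and \eqref{LPhi}, $\cL(u\zeta)=-\cN/p+\Phi''(p+\Phi)u\zeta$. Applying $\cL$ to $uG$ therefore gives
\begin{equation}\label{id1}
\cA G+mG=-\frac{2(1+\ld\zeta)}{up}\,\cN-2\ld|\n\zeta|^2-\ld B\zeta^2,\qquad B:=m-2\Phi''(p+\Phi).
\end{equation}
Lemma~\ref{l:front}(i) shows that
\begin{equation}\label{signs}
1+\ld\zeta\ge\frac{\ld p}u,\qquad B\ge m+2\dot\beta,\qquad\text{and}\qquad B\ge m+4\dot\beta\ \text{ if }\zeta\ge0.
\end{equation}

Next let $X=-\zeta_1-u^{-1}\sum_{i\ge2}u_{ii}$. Differentiating $u\zeta=p-\Phi$ along $e_1$ gives $u\zeta_1=u_{11}-\Phi'p-\zeta p$. Hence $u_t=-uX+\Phi'p+\zeta p+f$. Since $(2-\Phi')p-f=(1+\beta)u\zeta$, we obtain
\begin{equation}\label{id2}
H=\zeta^2+X+(1+\beta)\zeta-\zeta(\zeta+\theta)=X+\alpha\zeta.
\end{equation}

These two identities yield the main differential inequality.

\begin{thm}\label{t:pt}
Assume \eqref{ric} and (F1), and let $\frac12\le\ld\le1$. Wherever $p>0$ and $G>0$,
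\begin{equation}\label{key}
\cA G\le-AH^2+4(n-1)\kappa(1+\zeta^2)
\end{equation}
with $A=\frac{2\ld}{n+2\omega}$. If moreover $H\le m_0$ at the point, one can take $A=\frac{2\ld}{n+2}$.
\end{thm}

\begin{proof}
The Ricci part of $\cN$ contributes to \eqref{id1} at most
\[
2(n-1)\kappa(1+\ld\zeta)\,\frac pu\le4(n-1)\kappa(1+\zeta^2).
\]
By \eqref{signs} and the Cauchy--Schwarz inequality, the Hessian part and $-2\ld|\n\zeta|^2$ together contribute at most $-\frac{2\ld}nX^2$. It remains to prove
\[
I:=\ld\Big(\frac2nX^2+B\zeta^2\Big)+mG\ge AH^2.
\]
Note that $H\ge G>0$. Also, by \eqref{id2}, for every $k>0$,
\begin{equation}\label{cs}
H^2\le\Big(\frac n2+k\Big)\Big(\frac2nX^2+\frac{\alpha^2\zeta^2}k\Big).
\end{equation}

\noindent\textbf{Case (1):} $\zeta\le0$. Then $X\ge H$, so $I\ge\frac{2\ld}nH^2$.

\noindent\textbf{Case (2):} $\zeta>0$ and $\alpha^2\le4\dot\beta$. Then $B\ge\alpha^2$, and \eqref{cs} with $k=1$ gives $I\ge\frac{2\ld}{n+2}H^2$.

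\noindent\textbf{Case (3):} $m\ge m_0$ and $\alpha^2\le\omega m$. Then $B\ge\alpha^2/\omega$, and \eqref{cs} with $k=\omega$ gives $I\ge\frac{2\ld}{n+2\omega}H^2$. Since $\ld\ge\frac12$, we also have $I\ge m(G+\ld\zeta^2)\ge m_0H$. This is at least $H^2$ when $H\le m_0$.

By Lemma~\ref{l:front}(iii), these cases are exhaustive.
\end{proof}

The function $G$ need not be smooth at critical points of $u$. The next lemma shows that such points never arise in the maximum principle.

\begin{lem}\label{l:crit}
Let $\chi$ be positive and $C^1$ near $x_*$. If $\chi\,G(\cdot,t)$ has a nonnegative local maximum at $x_*$, then $p(x_*,t)>0$.
\end{lem}

\begin{proof}
Suppose $p(x_*,t)=0$. We can write
\[
G=\Big[\ld\frac{p^2+\Phi^2}{u^2}-\frac{u_t}u\Big]+\frac{2(1-\ld\theta)}u\,p,
\]
where the bracket is $C^1$ and the coefficient of $p$ is $C^1$ and positive. Maximality gives $0\le p\le j$ near $x_*$, for a $C^1$ function $j$ with $j(x_*)=0$. Then $\n j(x_*)=0$, so $\n^2u(x_*,t)=0$ and $u_t=f(u)$ there. Hence $G=\theta(\ld\theta-1-\beta)<0$ at that point, a contradiction.
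\end{proof}

We now turn to an arbitrary $f$ with a front of speed $c$. Let $|c'-c|\le1$, and let $\Theta\ge\Phi$ solve
\begin{equation}\label{Theta}
\Theta'=c'-\frac f\Theta\qquad\text{on }(0,1).
\end{equation}
Set
\[
w=\int_{1/2}^u\frac{d\xi}{\Theta(\xi)},\qquad P=|\n w|^2,\qquad V=w_t-c',\qquad L=\Box-2\Theta'(u)\langle\n w,\n\,\cdot\,\rangle.
\]

\begin{lem}\label{l:Q}
Let $\kappa=0$. There is $K\ge1$, depending on $f$ but not on $\Theta$ or $c'$, such that $|\Theta'|\le K$ and, wherever $P\le1$,
\begin{equation}\label{PV}
LP\le-\frac{V^2}n+K(1-P),\qquad |LV|\le K(1-P)(1+|V|).
\end{equation}
At such points, with $\delta=\frac1{14nK}$, the function $Q=P+\delta V^2-1$ satisfies
\begin{equation}\label{Q}
LQ+3KQ\le-\frac{V^2}{2n}.
\end{equation}
\end{lem}

\begin{proof}
Put $Y=1-P$ and $b=\Theta'(u)$. Since $\Theta\ge\Phi$, \eqref{bdd} bounds both $b$ and $b_w:=db/dw=b(c'-b)-f'$ in terms of $f$. Equation \eqref{main} becomes
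\begin{equation}\label{weq}
\Delta w=V+bY.
\end{equation}
Differentiating in time, and using the Bochner formula, we find
\[
LV=-b_wY(V+c'),\qquad LP\le-\frac2n(V+bY)^2-2b_wPY.
\]
As $0\le Y\le1$ and $(V+bY)^2\ge\frac12V^2-b^2Y$, this gives \eqref{PV}. Next, $L(V^2)\le2V\,LV\le2KY(1+2V^2)$, so
\[
LQ\le-\Big(\frac1n-4K\delta\Big)V^2+3KY.
\]
Substituting $Y=\delta V^2-Q$ yields \eqref{Q}.
\end{proof}

\section{Localization and barriers}\label{s:3}

By the Laplacian comparison theorem, there is a radial cut-off $0\le\chi\le1$, equal to $1$ on $B(o,R/2)$ and compactly supported in $B(o,R)$, with
\[
|\n\chi|^2\le\frac{C\chi}{R^2},\qquad \Delta\chi\ge-\frac{C(1+\sqrt\kappa R)}{R^2}.
\]
As in \cite{LY}, Calabi's trick lets us treat functions of the distance as smooth at the maximum points below.

\begin{lem}\label{l:loc}
Let $\ld<1$ and $A>0$. Suppose that \eqref{key} holds on $B(o,R)\times(t_1,T]$ wherever $p>0$ and $G>0$. Then on $B(o,R/2)\times(t_1,T]$,
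\[
G\le\frac1{A(t-t_1)}+C(n,\ld,A)\,E,\qquad E:=\frac1R+\frac1{R^2}+\sqrt\kappa+\kappa.
\]
\end{lem}

\begin{proof}
Increasing $t_1$ slightly and translating time, we may assume that $t_1=0$ and that $G$ is continuous up to $t=0$. It suffices to prove the bound at $t=T$.

Suppose that $t\chi G$ has a positive maximum, attained at $(x_*,t_*)$. By Lemma~\ref{l:crit}, $p>0$ there. Moreover $\chi\n G=-G\n\chi$ and $\Box(t\chi G)\ge0$. Put $r=\chi G$ and $h=(1-\ld)\chi\zeta^2$ at this point, so that $\chi H=r+h$. Multiplying \eqref{key} by $\chi^2$ and using $|\n\ln u|\le1+|\zeta|$, we get
\[
A(r+h)^2\le r\Big(\frac1{t_*}+\frac{C(1+\sqrt\kappa R)}{R^2}+\frac{C(1+\sqrt h)}R\Big)+C\kappa(1+h).
\]
By Young's inequality, $Cr\sqrt h/R\le2Arh+C'r/R^2$ and $C\kappa h\le Ah^2+C'\kappa^2$. Hence $Ar^2\le r(t_*^{-1}+CE)+CE^2$, and so $r\le(At_*)^{-1}+CE$. On $B(o,R/2)$ we conclude that $TG(\cdot,T)\le t_*r\le A^{-1}+CET$.
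\end{proof}

We also need two standard maximum principles.

\begin{lem}\label{l:mp}
Let $\kappa=0$ and $K_0\ge0$. Let $v$ be continuous on $M\times[t_1,T]$ and $C^{2,1}$ on $\{v>0\}$.
\begin{itemize}
\item[(a)] If $\Box v\le K_0|\n v|-Av^2$ on $\{v>0\}$, with $A>0$, then $v\le\frac1{A(t-t_1)}$.
\item[(b)] If $v$ is bounded above and $\Box v\le K_0|\n v|+\mu v$ on $\{v>0\}$, with $\mu\in\R$, then $v\le e^{\mu(t-t_1)}\sup_Mv_+(\cdot,t_1)$.
\end{itemize}
\end{lem}

\begin{proof}
Take $t_1=0$. For (a), at a positive maximum of $t\chi v$ we have $A\chi v\le t^{-1}+CR^{-2}+CK_0R^{-1}$. Let $R\to\infty$.

For (b), multiplying by $e^{-\mu t}$ reduces the claim to $\mu=0$. The proper function $\psi=\sqrt{1+d(o,\cdot)^2}+(n+K_0+1)t$ satisfies $|\n\psi|\le1$ and $\Box\psi\ge K_0+1$ in the barrier sense. So $v-\eta\psi$ has no positive maximum at a positive time, for any $\eta>0$. Let $\eta\to0$.
\end{proof}

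For $\kappa=0$, consider $v=p+u^2-K_1$, with $K_1=K_1(f)$ large. On $\{v>0\}$, \eqref{bochner} gives $\Box v\le f'p+2uf-2p^2\le-v^2$. By Lemma~\ref{l:mp}(a), every solution on $M\times(0,T]$ satisfies
\begin{equation}\label{grad}
p\le K_1+1\qquad\text{for }t\ge1.
\end{equation}

The last two lemmas improve \eqref{grad} to an almost optimal bound.

\begin{lem}\label{l:approx}
Assume (F2) or (F3). There are $c_j\to c$ and solutions $\Theta_j$ of \eqref{Theta} with $c'=c_j$, such that $\Theta_j>\Phi$ on the closed interval $[0,1]$ and $\Theta_j\to\Phi$ uniformly.
\end{lem}

\begin{proof}
Let $c-1\le c'\le c$ and $\eta>0$. Solve \eqref{Theta} backwards from $\Theta(1)=\eta$. Then
\begin{equation}\label{diff}
(\Theta-\Phi)'=c'-c+\frac{f}{\Theta\Phi}(\Theta-\Phi),
\end{equation}
so $\Theta>\Phi$ on $(0,1]$. By \eqref{bdd}, these solutions are uniformly Lipschitz and extend to $[0,1]$.

Under (F2), take $c'=c$. By \eqref{diff}, $\Theta-\Phi$ is nonincreasing near $0$, so $\Theta(0)>0$.

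Under (F3), take $c'<c$, and suppose that $\Theta(0)=0$. The solutions with the same $c'$ and smaller $\eta$ lie between $\Phi$ and $\Theta$. As $\eta\downarrow0$, they converge to a Lipschitz solution that is positive on $(0,1)$ and vanishes at both ends. This is the slope function of a front of speed $c'$, contrary to (F3). So again $\Theta(0)>0$.

Now let $\eta\to0$ and $c'\to c$. Any uniform limit $\Theta_*\ge\Phi$ solves \eqref{Theta} with speed $c$ and vanishes at $1$. By \eqref{diff}, $\Theta_*-\Phi$ is nondecreasing near $1$, so it vanishes there. By ODE uniqueness, $\Theta_*=\Phi$.
\end{proof}

\begin{lem}\label{l:steep}
Let $\kappa=0$, and let $\Theta$ be a solution of \eqref{Theta} that is positive on $[0,1]$. There is $T_\Theta$, depending only on $f$ and $\Theta$, such that every solution of \eqref{main} on $M\times(0,T]$ satisfies $p\le\Theta(u)$ for $t\ge T_\Theta$.
\end{lem}

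\begin{proof}
For $s\ge s_0:=\Theta(0)$, let $\Xi_s$ solve
\[
\Xi'=c'-\eta u-\frac f\Xi,\qquad \Xi(0)=s.
\]
Fix $\eta>0$ so small that $\Xi_{s_0}$ is positive on $[0,1]$. By comparison, $\Xi_{s_0}\le\Theta$ and $\Xi_s\ge\Xi_{s_0}$. The latter bounds $|\Xi_s'|$ uniformly in $s$, so $\Xi_{s_1}\ge K_1+1$ for some $s_1>s_0$.

Choose $\tau>0$ with $\tau\,\partial_s\Xi_s\le\eta\,\Xi_s^2$ for $u\in[0,1]$ and $s\in[s_0,s_1]$. Put $s(t)=s_1-\tau(t-1)$, and define $T_\Theta$ by $s(T_\Theta)=s_0$. Let $v=p-\Xi_{s(t)}(u)$ on $M\times[1,T_\Theta]$. Since $\Xi'f-f'\Xi=\Xi^2(\Xi''+\eta)$, on $\{v>0\}$ we have
\[
\cL v\le\Xi''(p^2-\Xi^2)-\eta\,\Xi^2+\tau\,\partial_s\Xi\le\Xi''(p+\Xi)\,v.
\]
By \eqref{grad}, $v$ and its coefficient are bounded, and $v\le0$ at $t=1$. Lemma~\ref{l:mp}(b) gives $p\le\Theta(u)$ at $t=T_\Theta$. Later times follow by translation.
\end{proof}

\section{Proof of Main Theorems}\label{s:4}

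\begin{proof}[Proof of Theorem~\ref{t:2}]
As $G$ is nondecreasing in $\ld$, we may assume $\ld\ge\frac12$. Now combine Theorem~\ref{t:pt} with Lemma~\ref{l:loc}.
\end{proof}

\begin{proof}[Proof of inequality \eqref{sharp} in Theorem~\ref{t:1}]
Apply Lemma~\ref{l:loc} with $A=\frac{2\ld}{n+2\omega}$ and $t_1=0$. Letting first $R\to\infty$ and then $\ld\to1$, we get
\[
H\le\frac{n+2\omega}{2t}.
\]
Thus $H\le m_0$ for $t\ge t_1:=\frac{n+2\omega}{2m_0}$. By Theorem~\ref{t:pt}, after this time Lemma~\ref{l:loc} applies with $A=\frac{2\ld}{n+2}$. The same two limits give
\[
H\le\frac{n+2}{2(t-t_1)}\qquad\text{for }t>t_1.
\]
Using the first bound for $t\le2t_1$ and the second for $t\ge2t_1$, we obtain \eqref{sharp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:2}]
We prove a slightly more general statement. Suppose that
\begin{equation}\label{gamma}
H(\cdot,\tau)\le\gamma(\tau):=\frac k\tau+\frac{C_0}{\tau^2}\qquad\text{for }\tau\ge\tau_0,
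\end{equation}
with $k>0$ and $C_0\ge0$. We claim that the conclusion holds with $k$ in place of $\frac{n+2}2$, and with $C$ depending on $f,\ell,k,C_0,\tau_0$.

For $w=\phi^{-1}(u)$, inequality \eqref{gamma} reads
\[
w_t\ge2|\n w|+\theta(w)\big(|\n w|-1\big)^2-\frac\gamma{\theta(w)}.
\]
Along any Lipschitz curve in $M$ with speed at most $2-e(\tau)$, it follows that
\begin{equation}\label{path}
\frac{dw}{d\tau}\ge e|\n w|+\theta(w)\big(|\n w|-1\big)^2-\frac\gamma{\theta(w)}\ge e-\frac{e^2/4+\gamma}{\theta(w)}.
\end{equation}

Let $z_\ell=\phi^{-1}(\ell)$, $\theta_\ell=\theta(z_\ell)$ and $r(\tau)=1+\min\{\tau-s,t-\tau\}$. On $[s,t]$ define
\[
z=z_\ell-\theta_\ell\big(r^{1/3}-1\big),\qquad j=\frac{dz}{d\tau}+\frac\gamma{\theta(z)},\qquad e=j+\frac{j^2}{\theta_\ell}.
\]
Since $\theta(z)\ge\theta_\ell$, we have $|j|\le\theta_\ell$ once $s\ge\max\{1,\tau_0\}$ is large enough. Then $|e|\le2|j|\le2$, and
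\[
\frac{dz}{d\tau}\le e-\frac{e^2/4+\gamma}{\theta(z)}.
\]
Also $z(s)=z(t)=z_\ell$. Comparing with \eqref{path} along a minimizing geodesic from $x$ to $y$, we get $u(y,t)\ge\ell$ whenever $d(x,y)\le\int_s^t(2-e)\,d\tau$.

It remains to bound $\int e$. Lemma~\ref{l:front}(ii) gives $\theta(z)^{-1}\le1+Cr^{-1/3}$. As $\tau\ge r$, we have
\[
\frac\gamma{\theta(z)}\le\frac k\tau+Cr^{-4/3},\qquad j^2\le Cr^{-4/3}.
\]
The term $dz/d\tau$ integrates to zero. Hence $\int_s^te\,d\tau\le k\ln(t/s)+C$, which proves the claim.
\end{proof}

\begin{proof}[Proof of \eqref{opt} in Theorem~\ref{t:1}]
We use the following theorem of Bramson \cite{Br} for $n=1$ and G\"artner \cite{Ga} for general $n$; see also \cite{Du}. For $f$ and $u$ as in the statement,
\[
\max\big\{|x|:u(x,t)\ge\tfrac12\big\}=2t-\frac{n+2}2\ln t+O(1)\qquad\text{as }t\to\infty.
\]
By \eqref{sharp}, the upper limit in \eqref{opt} is at most $\frac{n+2}2$. If it were smaller, \eqref{gamma} would hold with some $0<k<\frac{n+2}2$. Fix a large $s$ and a point $x$ with $u(x,s)\ge\frac12$. The claim just proved shows that the maximum above is at least $2t-k\ln t-C$ for large $t$, a contradiction.
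\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:3}]
Let $\Theta\ge\Phi$ solve \eqref{Theta}, with $|c'-c|\le1$ and $\|\Theta-\Phi\|_\infty\le1$. Suppose that $p\le\Theta(u)$ for $t\ge T_1$. Then $P\le1$ for these times, so Lemma~\ref{l:Q} applies and $L$ has bounded drift.

Let $v=\pm V+P-K_2$, with $K_2=K_2(n,f)$ large. On $\{v>0\}$ we have $|V|\ge v+K_2-1$, and \eqref{PV} gives
\[
Lv\le-\frac{V^2}n+K(2+|V|)\le-\frac{v^2}{2n}.
\]
By Lemma~\ref{l:mp}(a), $|V|\le C(n,f)$ for $t\ge T_1+1$. In particular, $u_t$ and $Q$ are bounded there. Now \eqref{Q} and Lemma~\ref{l:mp}(b) give $Q\le Ce^{-(t-T_1)}$. Multiplying by $\Theta^2$, we obtain, for $t\ge T_1+1$,
\begin{equation}\label{final}
p^2+\delta(u_t-c\Phi)^2\le\Phi^2+C(n,f)\Big(\|\Theta-\Phi\|_\infty+|c'-c|+e^{-(t-T_1)}\Big).
\end{equation}
Take $\Theta=\Theta_j$ from Lemma~\ref{l:approx}, with $j$ large, and $T_1=T_\Theta$ from Lemma~\ref{l:steep}. This proves \eqref{two}.

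Now let $f$ be given by \eqref{fhn}, and put $\mu=a(1-a)$. Then $\Phi''=-\sqrt2$ and
\[
f'+2\Phi\Phi''=-(u-a)^2-\mu.
\]
By \eqref{bochner} and \eqref{LPhi}, the function $v=p-\Phi(u)$ satisfies $\Box v\le-\mu v$ on $\{v>0\}$. So \eqref{grad} and Lemma~\ref{l:mp}(b) give $p\le\Phi(u)+C_1e^{-\mu t}$ for $t\ge1$.

Given a large $t$, put $\eta=C_1e^{-\mu t/2}$, and solve \eqref{Theta} with $c'=c$ and $\Theta(a)=\Phi(a)+\eta$. The difference $D=\Theta-\Phi$ satisfies
\[
D'=\sqrt2\,(u-a)\frac D{\Phi+D}.
\]
Thus $D\ge\eta$, so we may take $T_1=t/2$. Moreover $|D'|\le\sqrt2$ and $|D'|/D\le2/(u(1-u))$. For small $r$, the second bound gives $D\le C\eta r^{-2}$ on $[r,1-r]$, and the first then gives $D\le C\eta r^{-2}+\sqrt2\,r$ on $[0,1]$. Choosing $r=\eta^{1/3}$, we get $\|D\|_\infty\le C\eta^{1/3}$. The exponential rate follows from \eqref{final}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:1}]
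Both inequalities follow from Theorems~\ref{t:1} and~\ref{t:3} by sending the initial time to $-\infty$. A planar front with profile $\phi$ has $p=\Phi(u)$ and $u_t=c\,\Phi(u)$, so it gives equality.

Conversely, suppose that equality holds at $(x_0,t_0)$. We first show that
\begin{equation}\label{rigid}
p=\Phi(u)\quad\text{and}\quad u_t=c\,\Phi(u)\qquad\text{on }M\times(-\infty,t_0].
\end{equation}

\noindent\textbf{Case (1).} Take $\ld=1$, so that $G=H\le0$. By Lemma~\ref{l:crit}, $p>0$ near every zero of $H$. There, \eqref{id1} and \eqref{signs} give
\[
\cA H+mH\le-B\zeta^2\le0.
\]
By the strong maximum principle, the closed set $\{H=0\}$ contains a backward parabolic neighbourhood of each of its points. Since $M$ is connected, it contains $M\times(-\infty,t_0]$. On this set $B\zeta^2=0$, while $B\ge m+2\dot\beta>0$ by Lemma~\ref{l:front}(iii). Hence $\zeta=0$, and \eqref{rigid} follows with $c=2$.

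\noindent\textbf{Case (2).} Apply Lemma~\ref{l:Q} with $\Theta=\Phi$ and $c'=c$. We know that $Q\le0$, hence $P\le1$, and that $Q(x_0,t_0)=0$. By \eqref{Q} and the strong maximum principle, $Q=0$ for $t\le t_0$. Then \eqref{Q} forces $V=0$, so $P=1$. This is \eqref{rigid}.

In both cases, $w=\phi^{-1}(u)$ satisfies $|\n w|=1$ and $w_t=c$ for $t\le t_0$. By \eqref{weq} it is harmonic, and the Bochner formula gives $\n^2w=0$. The flow of the parallel field $\n w$ identifies $M$ isometrically with a product $\R\times M'$, on which $w=s+ct$. Thus $u=\phi(s+ct)$ for $t\le t_0$. Applying Lemma~\ref{l:mp}(b) to $\pm\big(u-\phi(s+ct)\big)$ extends this to all $t\le T$.
\end{proof}

\end{document}
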